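\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bT}{\mathbb{T}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cW}{\mathcal{W}}
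\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sC}{\mathscr{C}}\newcommand{\sS}{\mathscr{S}}
\newcommand{\bfP}{\mathbf{P}}\newcommand{\bn}{\mathbf{n}}\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}\newcommand{\bv}{\mathbf{v}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\sfc}{\mathsf{c}}\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfx}{\mathsf{x}}\newcommand{\sfy}{\mathsf{y}}
\newcommand{\dsec}{\mathtt{f}}\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GSp}{GSp}
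\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Her}{Her}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$]{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Z.~Liu's theorem on four-variable $p$-adic $L$-functions for Hida families on $\GSp(4)\times\GL(2)$. The zeta integrals at $p$ and at $\infty$ are computed from one kernel on $3\times3$ Hermitian matrices. At $\infty$ this kernel is a rational function, and the Cauchy--Szeg\H{o} formula evaluates the integral for all vector weights.
\end{abstract}

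\maketitle
\tableofcontents

\section{Introduction}

In this paper, we reprove the main theorem of \cite{LiuII}, which attaches to Hida families on $\GSp(4)$ and $\GL(2)$ a $p$-adic $L$-function with a fully explicit interpolation formula. The archimedean factor in that formula was found indirectly, from a factorization along families of Yoshida lifts. We obtain it by a local calculation of about one page, and we arrange the rest of the construction so that it uses only classical holomorphic forms.

Let $p$ be an odd prime and identify $\bar\bQ_p$ with $\bC$. Let $\cO$ be the ring of integers of a finite extension $F/\bQ_p$, taken large enough for the data below. Let $\sC_1$ and $\sC_2$ be geometrically irreducible components of the spectra of the cuspidal ordinary Hecke algebras for $\GL(2)$ and $\GSp(4)$, with coordinate rings $\bI_{\sC_j}$ and function fields $F_{\sC_j}$.

\begin{thm}\label{thm:main}
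Let $\bS=\smat{\mathsf a}{\mathsf b/2}{\mathsf b/2}{\sfc}\in\Sym_2(\bQ)_{>0}$, $\bLam$, $S$, $U^p$ be auxiliary data as in \S\ref{sec:setup}, and put $\Gamma=\bQ_{>0}\backslash\bA_f^\times/U^p$. For $\beta_1\in\bQ_{>0}$ and $\beta_2\in\Sym_2(\bQ)_{>0}$, there is an element
\[
 \cL^S_{\sC_1,\sC_2,\beta_1,\beta_2}\in(\bI_{\sC_1}\widehat\otimes\,\bI_{\sC_2})[[\Gamma]]\otimes_{\bI_{\sC_1}\otimes\bI_{\sC_2}}(F_{\sC_1}\otimes F_{\sC_2})
\]
such that, with $s_0=k+\frac{l+l_1+l_2}{2}$,
\begin{align*}
 \cL^S_{\sC_1,\sC_2,\beta_1,\beta_2}(\kappa,x)={}&2^{-l-l_1-l_2}\,i^l\sum_{f\in\sS_{\GL(2),x}}\frac{f_\sfc f_{\beta_1}}{\bfP(f,f)}\sum_{\varphi\in\sS_{\GSp(4),x}}\frac{B^\dagger_{\bS,\Lambda}(\varphi)\,\varphi_{\beta_2}}{\bfP(\varphi,\varphi)}\\
 &\times E_\infty(s_0,\Pi_x\times\pi_x\times\chi)\,E_p(s_0,\Pi_x\times\pi_x\times\chi)\,L^S(s_0,\Pi_x\times\pi_x\times\chi).
\end{align*}
Here
\begin{itemize}
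\item[--] $x\in\sC_1(\bar\bQ_p)\times\sC_2(\bar\bQ_p)$ is any point of arithmetic weight $((l,\xi),(l_1,l_2,\xi_1,\xi_2))$ at which the Hecke algebras are \'etale over the weight space, and $\Lambda$ is the classical Hecke character \eqref{eq:type} to which $\bLam$ specializes;
\item[--] $\kappa=(k,\chi)$ is any arithmetic character of $\Gamma$ for which $s_0$ is critical, that is,
\begin{equation}\label{eq:crit}
 2-\tfrac12\min\{-l_1+l_2+l,\,l_1+l_2-l\}\le s_0\le\tfrac12\min\{-l_1+l_2+l,\,l_1+l_2-l\}-1;
\end{equation}
\item[--] $\sS_{\GL(2),x}$, $\sS_{\GSp(4),x}$ are $\bfP$-orthogonal bases of the $x$-eigenspaces of ordinary holomorphic cusp forms, and $\pi_x,\Pi_x$ are the unitary twists of irreducible constituents of the representations they generate;
\item[--] $f_\beta,\varphi_\beta$ are Fourier coefficients, $E_\infty,E_p$ are the modified Euler factors of \S\ref{sec:Euler}, and $\bfP,B^\dagger_{\bS,\Lambda}$ are the modified Petersson product and Bessel period of \S\ref{sec:periods}.
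\end{itemize}
\end{thm}

This is \cite[Theorem 1.0.1]{LiuII}. The formula depends on the normalization of the periods, and two points need care. For $l_1>l_2$ we specify vectors in the minimal $K$-type, which that paper leaves implicit. Also, the factor $i^l$ is correct when $\bfP(f,f)$ is formed with $\diag(-1,1)$ at $\infty$; with the antidiagonal matrix printed in \cite[(3.3.4)]{LiuII} it has to be omitted. Remark~\ref{rmk:norm} gives the details.

We compare with earlier work. For the weights considered here, $p$-adic $L$-functions in fewer variables appear in \cite{Ag,LoRi,LiuI}. Other weights are treated in \cite{LPSZ,LoZe}, and \cite{GrRo} constructs four-variable functions for Coleman families by higher Coleman theory. The papers \cite{Ag,LiuI,LiuII} rest, as we do, on Furusawa's integral \cite{Fu}. Its archimedean component was evaluated for scalar weights in \cite{Fu,PiSc,Sa}, and for vector weights up to a rational factor in \cite{Mo}.

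The proof in \cite{LiuII} first builds a measure from nearly holomorphic Eisenstein series, using the geometry of Igusa towers and the local computations of \cite{LiuI}. To determine the archimedean integral, it then specializes to a family of Yoshida lifts, interpolates their Bessel periods, and compares the result with the Kubota--Leopoldt, Rankin--Selberg and standard $p$-adic $L$-functions. None of these steps is needed below. Our automorphic inputs are Furusawa's formula with its unramified computation, Shimura's results on Fourier coefficients of Eisenstein series, and Hida's control theorem.

The main observation is that the open orbit underlying Furusawa's integral passes through a Hermitian matrix $\Sigma$ \emph{of rank one}. In coordinates centered at $\Sigma$, the local integral is the pairing of a section with a kernel on $\Her_3$ given by a one-dimensional Mellin transform. At $\infty$, the formulas for the determinant and inverse of a rank one perturbation turn this kernel into a power of $\det(X-i)$ times a polynomial in $(X-i)^{-1}$. The zeta integral is then a Taylor coefficient of that polynomial. At $p$, the same kernel produces four Tate integrals.

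Several ingredients are borrowed. The Schwartz function at $p$, the polynomial $P_0$, and the idea of treating all ramification at $p$ at once through the $U_p$-eigenvector property come from \cite{LiuI,LiuII}. Replacing a holomorphic differential operator by its leading term after applying $U_p$ is the method of B\"ocherer and Schmidt \cite{BoSc}, and the operator is built as in Ibukiyama \cite{Ib}. Handling families through their Fourier coefficients alone follows Wiles \cite{Wi}. The last step at $p$ is the computation of Godement and Jacquet for principal series \cite{GoJa}.

\section{Notation and background on Hida theory and Furusawa's formula}

\subsection{Notation}
Let $\bA$ be the adele ring of $\bQ$, and $\psi$ the character of $\bQ\backslash\bA$ with $\psi_\infty(x)=e^{2\pi ix}$. Characters need not be unitary. Groups act on functions by right translation. We write $a\doteq b$ if $a=Cb$ for a constant $C>0$ that depends only on Haar measures and the fixed data of \S\ref{sec:setup}, and not on weights, characters or $s$.

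The groups $\GL(2)$, $\GSp(4)$, $\GU(3,3)$ are the similitude groups of $\smat01{-1}0$. We write their elements as $\smat\fA\fB\fC\fD$, the similitude as $\nu$, and the Siegel parabolic $\{\fC=0\}$ as $Q=MN$. Put
\[
 w=\smat0110,\quad\bn(X)=\smat1X01,\quad\bar\bn(X)=\smat10X1,\quad\bd(y)=\smat y001,\qquad X\cdot m=\fD^{-1}X\fA\quad(m\in M).
\]
In the symplectic groups, $T$ is the diagonal torus, $U\subset Q$ is the maximal unipotent subgroup with $\fA$ upper triangular, and $U^-$ is its transpose. The same notation applies to
\[
 G=\GSp(4)\times\GL(2),
\]
whose blocks we view as block diagonal $3\times3$ matrices. For $G$ we have $N=\bn(\fn)$, where $\fn=\Sym_2\oplus\Sym_1\subset\Her_3$. Let $\beta\mapsto\beta^\parallel$ be the projection $\Her_3\to\fn$ that is orthogonal for the trace form.

Put $n=l_1-l_2$. A holomorphic form of weight $(l_1,l_2)$ on $\GSp(4)$ is an automorphic form $\varphi(g,\bv)$, valued in homogeneous polynomials of degree $n$ in $\bv=\tp(\mathrm v_1,\mathrm v_2)$, such that for $\nu_{g_\infty}>0$
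\begin{equation}\label{eq:hol}
 \varphi(g_fg_\infty,\bv)=(\det J)^{l_2}\sum_{\beta\ge0}a_\varphi(\beta,g_f;J\bv)\,e^{2\pi i\Tr\beta g_\infty(i)},\qquad J=\nu\,\tp(\fC i+\fD)^{-1}.
\end{equation}
For $\GL(2)$ the factor is $J^l$ and there is no $\bv$. For $G$ we take the product and write $J=\diag(J_1,J_2)$. We put $\be=\tp(1,0)$ and $\varphi_\beta=a_\varphi(\beta,1;\be)$. For $\gamma\in M(\bQ)$ with $\nu_\gamma>0$, automorphy gives
\begin{equation}\label{eq:levi}
 a_\varphi(\beta\cdot\gamma,g;\bv)=(\det\fA)^{l_2}a_\varphi(\beta,\gamma g;\fA\bv).
\end{equation}
For fixed $g$ the coefficients $a_\varphi(\beta,g;\bv)$ are $p$-adically bounded, because holomorphic forms are spanned by forms with algebraic integer coefficients \cite[Chapter V]{FaCh}.

\subsection{Hida theory}
An arithmetic weight for $\GSp(4)$ is a pair of characters $\tau_j(a)=a^{l_j}\xi_j(a)$ of $\bZ_p^\times$, with $\xi_j$ of finite order. A form has this weight if it is holomorphic of weight $(l_1,l_2)$ and $TU(\bZ_p)$ acts on it by $\xi_1(a_1)\xi_2(a_2)$, where $a_1,a_2$ are the diagonal entries of $\fA$. For $\GL(2)$ we use $\tau(a)=a^l\xi(a)$ in the same way.

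Let $T^+$ be the set of $t\in T(\bQ_p)$ with $tU(\bZ_p)t^{-1}\subset U(\bZ_p)$. If the entries of $t\in T^+$ are powers of $p$, put $U_t\varphi=a_1^{l_1+1}a_2^{l_2-1}\int_{U(\bZ_p)}ut\varphi\,du$; for $\GL(2)$ the factor is $a^l$. By \eqref{eq:levi}, for $g_p=1$ and $p$-integral $\beta$,
\begin{equation}\label{eq:Up}
 a_{U_t\varphi}(\beta,g;\be)=\sum_\gamma a_\varphi\big(\beta\cdot\gamma,(\gamma^p)^{-1}g;\be\big).
\end{equation}
Here $\gamma=ut$, with $u\in(U\cap M)(\bZ)$ taken modulo $a_1/a_2$, and $\gamma^p$ is its component away from $p\infty$. So $U_t$ has bounded powers on the holomorphic forms of a given weight and level, cuspidal or not. Hence the ordinary projector $e_\ord=\lim U_{t_0}^{j!}$ is defined on them, where $t_0=\diag(p^2,p,p^{-2},p^{-1})$ or $\diag(p,p^{-1})$.

Let $\Lambda_1=\cO[[1+p\bZ_p]]$ and $\Lambda_2=\cO[[(1+p\bZ_p)^2]]$. Let $\bT_1,\bT_2$ be the Hecke algebras of cuspidal ordinary families on $\GL(2)$, $\GSp(4)$ of a fixed tame level. They are generated over the weight algebras by the $U_t$ and the spherical operators. We need only the following part of Hida theory.

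\begin{thm}[\cite{Hi}; see also {\cite[\S6.2]{LiuS}}]\label{thm:Hida}
The algebra $\bT_j$ is finite over $\Lambda_j$. The Hecke action on ordinary holomorphic cusp forms of the given tame level and of any arithmetic weight factors through the specialization of $\bT_j$ at that weight.
\end{thm}

We will recognize cusp forms by a slope estimate.

\begin{prop}\label{prop:cusp}
Let $\varphi$ be an ordinary holomorphic form on $\GSp(4)$ with $l_2\ge3$, or on $\GL(2)$ with $l\ge2$. Suppose that $a_\varphi(\beta,g;\bv)=0$ whenever $\det\beta=0$ and $g_p\in Q(\bQ_p)$. Then $\varphi$ is cuspidal.
\end{prop}

\begin{proof}
Consider $\GSp(4)$. We must show that the Klingen constant term vanishes. It consists of the terms $\beta=\diag(\beta',0)$ of \eqref{eq:hol}, and is left invariant under the rational points of the Klingen parabolic. By density and smoothness it vanishes when the last row of $g_p$ lies in a fixed neighborhood of the line $(0:0:*:*)$ in $\mathbb P^3(\bQ_p)$. For the same reason it suffices to treat $g_p=w_2\bn(X_0)m$, where $m\in M(\bZ_p)$ and $w_2$ is $\smat0{-1}10$ on the coordinates $2,4$.

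The value of $U_{\bd(p)}^j\varphi$ at such a $g$ is $p^{j(l_1+l_2)}$ times the integral over $X\in X_0+\Sym_2(\bZ_p)$ of the values of $\varphi$ with $p$-component
\[
 w_2\bn(X)\bd(p^j)m=\bn\big(\smat{X_{11}}000\big)\,t_j\,w_2\bn(X')m,\qquad t_j=\diag(p^j,1,1,p^j),\quad X'=p^{-j}\smat0{X_{12}}{X_{12}}{X_{22}}.
\]
The last row of $w_2\bn(X')$ is $(0,1,X'_{12},X'_{22})$. So only $X'$ in a fixed compact set contribute to the $\beta$-th coefficient. Passing to the variable $X'$ gives a factor $p^{-2j}$, and by \eqref{eq:levi} removing $t_j$ introduces denominators dividing $p^{jl_1}$. Thus the $\beta$-th coefficient of $U_{\bd(p)}^j\varphi$ at $g$ is $p^{j(l_2-2)}$ times a bounded quantity. Since $U_{\bd(p)}^{j!}\varphi\to\varphi$, we get $a_\varphi(\beta,g;\bv)=0$. For $\GL(2)$ the same computation, with $t_j=\diag(1,p^j)$, gives $p^{j(l-1)}$.
\end{proof}

\subsection{Furusawa's formula}
Let $\cK=\bQ(\delta)\subset\bC$, where $\delta=\sqrt{\mathsf b^2-4\mathsf a\sfc}$, and put $\alpha=(\mathsf b+\delta)/2\sfc$. Define $\imath:\cK\to M_2(\bQ)$ by $(\alpha,1)\imath(z)=z(\alpha,1)$. The Bessel subgroup $R_\bS\subset\GSp(4)$ consists of the elements $\diag(\imath(z),\tp{\imath(\bar z)})\bn(X)$. A Hecke character $\Lambda$ of $\cK$ defines the character $\Lambda_\bS=\Lambda(z)\psi(\Tr\bS X)$ of $R_\bS(\bA)$.

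Let $\kappa,\omega_1,\omega_2$ be Hecke characters of $\bQ$ with $\Lambda|_{\bA^\times}=\omega_2$. Put $\omega=\omega_1\omega_2$ and $\kappa_s=\kappa|\cdot|^s$. We use the groups
\begin{align*}
 \cG&=\{(\bg,z)\in\GU(3,3)\times\mathrm{Res}_{\cK/\bQ}\GL(1):\det\bg=\nu_\bg^3\,z/\bar z\},\\
 \wH&=\{(g,h,z)\in G\times\mathrm{Res}_{\cK/\bQ}\GL(1):\nu_g=z\bar z\det h\}.
\end{align*}
We embed $\wH$ in $\cG$ by placing $g$ and $zh$ block diagonally. Let $H\subset\wH$ be the subgroup $z=1$, and $Z\subset H$ the scalars. On the preimage $\cQ\subset\cG$ of $Q$ define the character
\[
 \mu_s=\omega\Big(\frac{\det\fA}{z\nu}\Big)\,\kappa_{s+1}\Big(\frac{\det\fA}{\det\fD}\Big)\,\Lambda(\bar z).
\]
A section is a smooth function $\dsec$ on $\cG(\bA)$ with $\dsec(q\bg)=\mu_s(q)\dsec(\bg)$. For a finite set of places $S\ni\infty$, put
\[
 E(\bg;\dsec)=d^S(s)\sum_{\gamma\in\cQ(\bQ)\backslash\cG(\bQ)}\dsec(\gamma\bg),\qquad d^S(s)=\prod_{j=0}^2L^S(2s+j,\omega\kappa^2\eta_{\cK/\bQ}^j).
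\]
This series has a meromorphic continuation in $s$.

The rank one matrix mentioned in the introduction is
\[
 \Sigma=\sfc\cdot\tp(\bar\alpha,1,1)\,(\alpha,1,1),\qquad\Sigma^\parallel=\diag(\bS,\sfc).
\]
Put $\bn_y=\bn(\diag(0,0,y/\sfc))$, $\gamma_0=\bar\bn(\Sigma)\bn_{-1}$ and $N_0=\{\bn(Y):Y\in\fn,\ \Tr\Sigma Y=0\}$. The lower three rows of $\gamma_0$ span $\cK(\alpha,1,1)\oplus(\alpha,1,1)^\perp$. It follows that the $H$-orbit of $\cQ\gamma_0$ is open, with stabilizer $H_0=\bd(\GL(1))ZN_0$, and that
\begin{equation}\label{eq:stab}
 \mu_s(\gamma_0\bd(y)\gamma_0^{-1})=\omega\kappa_{s+1}(y).
\end{equation}
For scalar-valued cusp forms $\varphi,f$ with central characters $\omega_2,\omega_1$, put
\[
 \cW(g,h)=\int_{\bA^\times R_\bS(\bQ)\backslash R_\bS(\bA)}\varphi(\rho g)\Lambda_\bS^{-1}(\rho)\,d\rho\int_{\bQ\backslash\bA}f(\bn(y)h)\psi(-\sfc y)\,dy.
\]

\begin{thm}[Furusawa \cite{Fu}, Garrett \cite{Ga}]\label{thm:Fu}
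Let $\varphi\in\Pi$, $f\in\pi$ be factorizable vectors in cuspidal representations, and let $\dsec=\otimes\dsec_v$. Suppose that for $v\notin S$ all characters are unramified, the vectors $\varphi,f,\dsec_v$ are spherical with $\dsec_v(1)=1$, and
\begin{equation}\label{eq:unr}
 \bS\in\Sym_2(\bZ_v),\qquad\sfc\in\bZ_v^\times,\qquad\delta^2\text{ generates the discriminant of }\cK_v.
\end{equation}
Write $\cW=\prod_{v\in S}\cW_v$ on $\prod_{v\in S}G(\bQ_v)$. Then, with absolute convergence for $\re s\gg0$,
\begin{gather*}
 \int_{[\wH]}E((g,h,z);\dsec)\,\frac{\varphi(g)f(h)}{\omega_2(\nu_g)\omega_1(\det h)}\doteq L^S(s,\Pi\times\pi\times\kappa)\prod_{v\in S}Z_v(\dsec_v,\cW_v),\\
 Z_v(\dsec_v,\cW_v)=\int_{ZN_0\backslash H(\bQ_v)}\dsec_v(\gamma_0\bh)\,\cW_v(\bh)\,\omega^{-1}(\nu_\bh)\,d\bh.
\end{gather*}
Here $[\wH]$ is $\wH(\bQ)\backslash\wH(\bA)$ modulo the elements $(a_2,a_1,a_2/a_1)$ with $a_1,a_2\in\bA^\times$.
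\end{thm}

This combination of the two results is recorded in \cite[Theorem 2.1.1]{LiuI}. To translate, extend $\omega$ to a Hecke character $\Xi$ of $\cK$ unramified outside $S$. Multiplication by $\Xi^{-1}(z\nu)\Lambda(\bar z)$ carries the space $I(s-\frac12,\kappa,\Xi)$ used there to our sections. Apply the formula to the contragredients of $\Pi,\pi$ and the character $\Lambda^{-c}$, and use the Bessel torus to reduce the local integral to $H$. The base point used there spans the same Lagrangian as $\gamma_0$. (The normalizing factor is printed there with a shifted argument; $d^S(s)$ is what its proof gives.)

\section{Construction of the four-variable $p$-adic $L$-function}

\subsection{The setup}\label{sec:setup}
Besides $\sC_j\subset\Spec\bT_j$, with central characters $\omega_{\sC_j}:\bQ^\times\backslash\bA_f^\times\to\Lambda_j^\times$, we fix
\begin{itemize}
\item[--] a finite set $S\ni p,\infty$, outside which the tame level $K^p\subset G(\bA_f^p)$ is $G(\bZ_v)$;
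\item[--] an open subgroup $U^p\subset\hat\bZ^{p,\times}$ that contains $\bZ_v^\times$ for $v\notin S$;
\item[--] a matrix $\bS>0$ that satisfies \eqref{eq:unr} for $v\notin S$;
\item[--] a continuous character $\bLam:\cK^\times\backslash\bA^\times_{\cK,f}\to\Lambda_2^\times$, unramified outside $S$, that extends $\omega_{\sC_2}$.
\end{itemize}
The prime $p$ may be split, inert or ramified in $\cK$. Each $\sC_j$ determines the restriction of the weight to roots of unity, so we regard points of $\Lambda_j$ as weights.

We identify a Hecke character $\Theta$ satisfying $\Theta_\infty(z)=z^{r_1}\bar z^{r_2}$ with the $p$-adic character $\Theta(z)z_p^{r_1}\bar z_p^{r_2}$ of $\bA_{\cK,f}^\times$, and similarly over $\bQ$. Thus $\kappa=(k,\chi)$ is $\chi|\cdot|^k$. At an arithmetic weight, $\omega_{\sC_1},\omega_{\sC_2}$ specialize to characters $\omega_1,\omega_2$ equal to $a^l$, $a^{l_1+l_2}$ on $\bR^\times$ and to $\xi$, $\xi_1\xi_2$ on $\bZ_p^\times$. We call an extension $\Lambda$ of $\omega_2$ \emph{classical} if
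\begin{equation}\label{eq:type}
 \Lambda_\infty(z)=z^{l_2+m_1}\bar z^{l_2+m_2},\qquad m_1,m_2\in\bZ_{\ge0},\quad m_1+m_2=n.
\end{equation}
These are the only types for which a holomorphic form of weight $(l_1,l_2)$ has Bessel periods. The condition is implicit in \cite[(3.2.1)]{LiuII}, where $m_1,m_2$ occur as exponents. Put
\begin{gather*}
 \ell=l+l_1+l_2,\qquad r=2k+\ell-1,\qquad r^+=\max\{r,0\},\qquad l_0=3+|r|,\\
 j_0=k+\ell-2,\qquad j_1=j_0-l,\qquad j_2=j_0-l_1,\qquad d=j_1+2j_2+n.
\end{gather*}
Condition \eqref{eq:crit} says exactly that $j_1,j_2\ge r^+$. It implies $l,l_2\ge3$. We note that
\begin{equation}\label{eq:exp}
 d-j_0=j_1+j_2-l_2=2j_2+n-l=r-3.
\end{equation}

So that no density hypothesis on $\bLam$ is needed, we add a variable, which will be set to $1$ at the end. Let $\Gamma^-\cong\bZ_p$ be the Galois group of the anticyclotomic $\bZ_p$-extension of $\cK$, and put
\[
 \cR=(\Lambda_1\widehat\otimes\Lambda_2)[[\Gamma\times\Gamma^-]],\qquad\bar\cR=\cR\otimes_\cO\bar\bQ_p.
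\]
A point $\sigma=(\kappa,\tau,\tau_1,\tau_2,\vartheta)$ of $\cR$ is \emph{classical} if its first four entries are arithmetic, \eqref{eq:crit} holds, and $\Lambda=\bLam_{\tau_1,\tau_2}\vartheta$ is classical.

An element of $\bar\cR$ that vanishes at all classical points is zero. Indeed, take $l=l_1=l_2=3$ and $k=-4$, with arbitrary finite order parts. Near $1\in\cK_p^\times$ we have $\bLam_{\tau_1,\tau_2}(z)=(z\bar z)^3(z/\bar z)^c$ for some $c\in\bar\bQ_p$, and infinitely many $\vartheta$ cancel the second factor.

A subset of $\bar\cR$ is \emph{bounded} if it lies in $\cR\otimes_\cO L$ for a finitely generated $\cO$-module $L\subset\bar\bQ_p$. Such a module $\cR\otimes_\cO L$ is compact and metrizable.

\subsection{The Eisenstein measure}
Let $\sigma$ be a classical point.

\subsubsection{Coordinates and a differential operator}
For $X,\beta\in\Her_3$ define $A,A'\in M_2$ and scalars $u,u'$ by
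\begin{align*}
 (X_{31},X_{32})&=\sfc\,(\alpha,1)A,&X_{21}-X_{12}&=\delta u,\\
 A'&=\sfc\Tr_{\cK/\bQ}\big(\tp(\beta_{13},\beta_{23})\,(\alpha,1)\big),&u'&=\tfrac\delta2(\beta_{12}-\beta_{21}).
\end{align*}
Then $(A,u)$ are linear coordinates on $\Her_3/\fn$, and $(A',u')$ are the dual coordinates:
\[
 \Tr\beta X=\Tr\beta^\parallel X+\Tr AA'+uu'.
\]
Expanding the determinant gives
\begin{equation}\label{eq:det}
 u'\det A'=-\sfc\,\delta^2\det\beta\qquad\text{if }\beta^\parallel=0.
\end{equation}
Put $\zeta_\bv=\delta(\mathrm v_1\beta_{13}+\mathrm v_2\beta_{23})$ and $\zeta=\zeta_\be$. Let $\sfB\subset\GL(2)$ be the lower triangular subgroup, and write $b_1,b_2$ for the diagonal entries of $b\in\sfB$. If $A'=b\,\imath(z)$, then $\zeta=b_1z$. With the bar not acting on $\bv$, define
\[
 P_0(\beta,\bv)=u'^{\,j_1}(\det A')^{j_2}\zeta_\bv^{m_1}\bar\zeta_\bv^{m_2}.
\]
It has degree $d$ in $\beta$. For a polynomial $P$, the operator $P(\partial)$ is defined by $P(\partial)e^{\Tr\beta X}=P(\beta)e^{\Tr\beta X}$.

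\begin{prop}\label{prop:diff}
There is a polynomial $P_1(\beta,\bv)$ with the following properties.
\begin{enumerate}
\item $P=(\det\beta)^{r^+}P_1$ is homogeneous of degree $d$ in $\beta$, and $P=P_0$ where $\beta^\parallel=0$.
\item For $\fA=\diag(A_1,a)\in\GL(2,\bR)\times\bC^\times$,
\[
 P_1(\fA^*\beta\fA,\bv)=(\det A_1)^{l_2-l_0}|a|^{l-l_0-n}a^{m_1}\bar a^{m_2}P_1(\beta,A_1\bv).
\]
\item The operator $P_1(\partial/2\pi i,\bv)$, followed by restriction from the Hermitian half space to $\bH_2\times\bH_1$, intertwines the actions of $\Sp(4,\bR)\times\SL(2,\bR)$ on holomorphic functions in weight $l_0$ and in weight $(l_1,l_2;l)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $j_1,j_2\ge r^+$, the function $P^\circ=P_0\cdot\big(-\sfc\delta^2/(u'\det A')\big)^{r^+}$ is a polynomial. It satisfies (1) and (2), by \eqref{eq:det} and \eqref{eq:exp}.

Write $\beta=\sfx\sfx^*$ with $\sfx\in M_{3,l_0}(\bC)=M_{3,2l_0}(\bR)$. The entries of $\beta^\parallel$ are four real quadratic forms in $\sfx$. The ring of polynomials in $\sfx$ is the direct sum of the ideal they generate and the joint kernel of the four associated Laplacians. Both summands are stable under $\GL(2,\bR)\times\bC^\times\times\mathrm U(l_0)$. As $l_0\ge3$, the $\mathrm U(l_0)$-invariants form the polynomial ring $\bC[\beta]$. Hence the harmonic component $P_1$ of $P^\circ$ is a polynomial in $\beta$, and it still satisfies (1) and (2).

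Property (3) is clear for translations, so it remains to check it for $\smat01{-1}0$. We may test on the functions $F(Z)=e^{\pi i\Tr Z\sfy\sfy^*}$, whose jets span all jets. For a constant $c$ we have
\[
 \det(-Z)^{-l_0}F(-Z^{-1})=c\int e^{\pi i\Tr Z\sfx\sfx^*+2\pi i\re\Tr\sfx\sfy^*}\,d\sfx.
\]
The operator inserts $P_1(\sfx\sfx^*/2,\bv)$ into the integral. Let $Z\in\bH_2\times\bH_1$. By Hecke's identity for a harmonic polynomial times a Gaussian, the insertion multiplies the integral by the value of that polynomial at the complex point $-Z^{-1}\sfy\in M_{3,2l_0}(\bC)$. By (2), this is the required identity.
\end{proof}

\subsubsection{The sections}
Normalize $dX$ so that $\Her_3(\cO_{\cK,v})$ and $\Her_3(\cK)\backslash\Her_3(\bA_\cK)$ have volume $1$, and let $d\beta$ be the dual measure. For $v\notin S$ we take the spherical section. At $p$ and $\infty$ we specify $\phi_v(X)=\dsec_v(w\bn(X))$.

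\smallskip\noindent\emph{The place $p$.} Let $\Omega$ be the compact open set of $\beta$ with
\[
 \beta^\parallel\in p^e\fn(\bZ_p),\qquad A'\in\sfB(\bZ_p)\,\imath(\cO_{\cK,p}^\times),\qquad u'\in\bZ_p^\times.
\]
By \eqref{eq:det} we can fix $e\ge0$ so large that $\det\beta\ne0$ on $\Omega$. Let $\dsec_p$ be supported on the big cell, with $\phi_p(X)=\int\Phi(\beta)\psi_p(\Tr\beta X)\,d\beta$, where
\[
 \Phi(\beta)=\mathbf 1_\Omega(\beta)\cdot\chi_p\xi_1\xi_2(u')\cdot\chi_p\xi\xi_2(\det A')\cdot\Lambda_p(\zeta)\,\xi_2^{-1}(\zeta\bar\zeta).
\]
In terms of $p$-adic characters, for $\beta\in\Omega$ we have
\begin{equation}\label{eq:mono}
 \Phi(\beta)P_0(\beta,\be)=(u'\det A')^{-2}\cdot\kappa\tau_1\tau_2(u')\cdot\kappa\tau\tau_2(\det A')\cdot(\bLam_{\tau_1,\tau_2}\vartheta)(\zeta)\,\tau_2^{-1}(\zeta\bar\zeta).
\end{equation}
As a function of $\sigma$, this is an element of $\cR$.

\smallskip\noindent\emph{The place $\infty$.} Let $\cS(Z)=\int_{\beta>0}e^{2\pi i\Tr\beta Z}d\beta$, a constant multiple of $(\det Z)^{-3}$. The Cauchy--Szeg\H{o} formula \cite[Chapter IX]{FaKo} states that
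\begin{equation}\label{eq:Szego}
 \int\cS(X+Z)F(X)\,dX=F(-Z)\qquad(\im Z>0)
\end{equation}
for $F$ in the Hardy space $H^2$ of the tube $\im X<0$. This space contains $\det(X-i)^{-3}$ times any bounded holomorphic function. Put
\[
 \phi^{(r)}(X)=\begin{cases}\big(\det(\partial/2\pi i)^r\cS\big)(X+i),&r\ge0,\\[1mm] \cS(X+i)\det\big(\frac{X-i}{-2i}\big)^{-r},&r<0.\end{cases}
\]
This is a constant multiple of $\det(X+i)^{-3-r^+}\det(X-i)^{r^+-r}$. Hence $\phi^{(r)}(X)|\det(X+i)|^{-2s}$ defines a section of scalar weight $l_0$ on $\SU(3,3)$. We take its derivative
\[
 \phi_\infty(X)=P_1(\partial/2\pi i,\bv)\big(\phi^{(r)}(X)\,|\det(X+i)|^{-2s}\big).
\]

\smallskip\noindent\emph{The other places $v\in S$.} The local components of $\kappa,\omega,\Lambda$ are specializations of smooth characters with values in $\cR^\times$. So we can fix, independently of $\sigma$, an open subgroup $K'\subset K^p\cap H(\bQ_v)$ on which $\omega\circ\nu=1$, and an open subgroup $V\subset\bZ_v^\times$ with $\kappa(V)=1$ and $\bd(V)\subset K'$. Define $\phi_V$ by $\int\phi_V(a)\psi_v(ay)\,da=\mathbf 1_V(y)$, and put $\Psi=\int\phi_V(a)\mathbf 1_{\bn_aK'}\,da$. Let $\dsec_v$ be supported on $\cQ\gamma_0H(\bQ_v)$, with
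\begin{equation}\label{eq:tame}
 \dsec_v(\gamma_0\bh)=\int_{H_0(\bQ_v)}\mu_s(\gamma_0\rho\gamma_0^{-1})^{-1}\Psi(\rho\bh)\,d\rho.
\end{equation}
Here $d\rho$ is a right Haar measure giving compact open subgroups rational volume. The integral is a finite sum. So at $s=0$ the section $\dsec_v$ is the specialization of a smooth, bounded, $\bar\cR$-valued function.

\subsubsection{The Fourier coefficients}

\begin{prop}\label{prop:FC}
The series $E(\,\cdot\,;\dsec)$ is regular at $s=0$. The restriction $E_\sigma$ of its value to $\wH(\bA)$ has the following properties.
\begin{enumerate}
\item It is holomorphic of weight $(l_1,l_2;l)$. It is fixed by $(1,1,z)_\infty$ for $|z|=1$, and by an open subgroup of $\wH(\bA_f^p)$ independent of $\sigma$. The elements of $\wH(\bQ_p)$ lying in $TU(\bZ_p)\times\cO_{\cK,p}^\times$ act on it by $\xi_1(a_1)\xi_2(a_2)\xi(a)$.
\item Its coefficient $a_{E_\sigma}(\beta_0,\bh;\bv)$ vanishes if $\det\beta_0=0$ and $\bh_p\in\cQ(\bQ_p)$.
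\item For each $\bh\in\wH(\bA_f^p)$ there is a bounded family $c(\beta,\bh)\in\bar\cR$ such that
\[
 a_{E_\sigma}(\beta_0,\bh;\bv)=\sum_{\beta>0,\ \beta^\parallel=\beta_0}c(\beta,\bh)(\sigma)\,\Phi(\beta)P(\beta,\bv).
\]
The sum runs over a finite set independent of $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
First omit $P_1$ from $\phi_\infty$, and let $\bg_p\in\cQ(\bQ_p)$. Only the big cell contributes to the series. So its $\beta$-th Fourier coefficient is $d^S(s)\prod_vW_{\beta,v}(\bg_v)$, where $W_{\beta,v}(\bg)=\int\dsec_v(w\bn(X)\bg)\psi_v(-\Tr\beta X)\,dX$. For $m$ in the Levi subgroup of $\cQ$, a change of variables gives
\begin{equation}\label{eq:Wm}
 W_{\beta,v}(m\bg)=\mu_s(wmw)\,|\det\fA/\det\fD|^3\,W_{\beta\cdot m,v}(\bg).
\end{equation}
We have $W_{\beta,p}(1)=\Phi(\beta)$, so only nondegenerate $\beta$ occur. Fix such a $\beta$.

Let $v\notin S$. By \cite[Theorem 13.6]{Sh97}, $d_v(s)W_{\beta,v}(1)$ is a polynomial in $\omega_v\kappa_v^2(v)v^{-2s-2}$ with integer coefficients that depend only on $\beta$ and $v$. It is $1$ for almost all $v$, and $0$ unless $\beta$ lies in the dual of $\Her_3(\cO_{\cK,v})$. The Iwasawa decomposition and \eqref{eq:Wm} give the value at any fixed $\bg_v$. The roots of unity that arise have order bounded independently of $\beta$.

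Let $v\in S\setminus\{p,\infty\}$; we argue as in \cite{Ka}. By \eqref{eq:Wm} and smoothness, $W_{\beta,v}(\bg_v)$ is constant on $\beta\cdot M'$, for a small open pro-$v$ subgroup $M'$ of the Levi subgroup independent of $\beta,\sigma,s$. So we may replace $\psi_v(-\Tr\beta X)$ by its average over $\beta\cdot M'$. This orbit is compact and open, so the average has compact support in $X$. The orbit is stable under a fixed group of scalars $1+v^{e'}\bZ_v$, so by Galois invariance the average has values in $\bZ[1/v,\mu_{v^{e'}}]$. Thus $W_{\beta,v}(\bg_v)$ is entire, and its values at $s=0$ come from a bounded family in $\bar\cR$. It vanishes for $\beta$ outside a fixed lattice.

Let $v=\infty$. By \cite[\S4]{Sh82}, the integral $\int\det(X+i)^{-a}\det(X-i)^{-b}e^{-2\pi i\Tr\beta X}dX$ extends to an entire function of $(a,b)$, which vanishes for $b\in\bZ_{\le0}$ unless $\beta>0$. For $\beta>0$, Fourier inversion evaluates it on the line $b=0$, and \eqref{eq:Szego} evaluates it on the line $a=3$. In both cases we find at $s=0$
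\[
 W_{\beta,\infty}(1)=(\det\beta)^{r^+}e^{-2\pi\Tr\beta}.
\]
By \eqref{eq:Wm}, $W_{\beta,\infty}$ is then the weight $l_0$ lift of $(\det\beta)^{r^+}e^{2\pi i\Tr\beta Z}$.

Thus all Fourier coefficients at such $\bg$ are entire in $s$, and holomorphic in $Z$ at $s=0$. Since $\cG(\bQ)\cQ(\bQ_p)$ is dense in $\cG(\bQ_p)$, the series has no pole at $s=0$ and its value is holomorphic of weight $l_0$. Applying $P_1$ and Proposition~\ref{prop:diff} gives the weight, together with (2) and (3).

The tame level in (1) is clear, and so is the invariance under $N(\bZ_p)$. For an element $m=(\diag(A_1,\nu\tp{A_1^{-1}}),\diag(a,a'),z)$ of $\wH$, we have $\nu=aa'z\bar z$ and
\[
 \mu_0(wmw)=\omega\Big(\frac{\nu a'}{\det A_1}\Big)\,\kappa_1\Big(\frac{\nu^2a'}{a(\det A_1)^2}\Big)\,\Lambda(\bar z).
\]
The map $\beta\mapsto\beta\cdot m$ sends $A'$, $u'$, $\zeta_\bv$ to $\tp{A_1}A'\imath(a'\bar z)^{-1}$, $u'\det A_1/\nu$, $\zeta_{A_1\bv}/(a'\bar z)$. Substituting into \eqref{eq:Wm} and the definition of $\Phi$ gives the character at $p$. For $m=(1,1,z)_\infty$, the factor $\Lambda_\infty(\bar z)$ cancels the factor $z^{m_1}\bar z^{m_2}$ from Proposition~\ref{prop:diff}(2).
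\end{proof}

\subsubsection{The $p$-adic interpolation}
The map $\wH(\bA)\to G(\bA)$ has open image $G(\bA)^\circ$, and its kernel is the group $\cK^1(\bA)$ of norm one ideles. For $(g,h,z)\in\wH(\bA)$ put
\[
 \cE^\circ_\sigma(g,h)=\int_{\cK^1(\bQ)\backslash\cK^1(\bA)}E_\sigma(g,h,zz')\,dz',
\]
with total volume $1$. By Hasse's norm theorem this extends to a left $G(\bQ)$-invariant function on $G(\bA)$, zero outside $G(\bQ)G(\bA)^\circ$. Let $\cE_\sigma$ be its average over $K^p$ and over the elements $\diag(1,a')\in\GL(2,\bZ_p)$. It is a holomorphic form on $G$ of weight $(\tau_1,\tau_2;\tau)$, tame level $K^p$ and central character $(\omega_2,\omega_1)$. By Proposition~\ref{prop:FC}(2) and Proposition~\ref{prop:cusp}, applied in each variable, $e_\ord\cE_\sigma$ is a cusp form.

\begin{thm}\label{thm:Eis}
For $\beta_0\in\fn(\bQ)$ and $g\in G(\bA_f^p)$, there is a unique element of $\bar\cR$ whose value at every classical $\sigma$ is $a_{e_\ord\cE_\sigma}(\beta_0,g;\be)$.
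\end{thm}

\begin{proof}
We may assume that $\beta_0$ is $p$-integral. By Proposition~\ref{prop:FC}(1), the integral and the average defining $\cE_\sigma$ are finite sums independent of $\sigma$. By weak approximation in $\cK^\times$ we can take $z_p\in\cO_{\cK,p}^\times$ in each term. Hence $a_{\cE_\sigma}(\beta_0,g;\be)$ is a rational linear combination of coefficients $a_{E_\sigma}(\beta_0\cdot\gamma,\bh;\be)$, with $\gamma=\diag(1,a')\in\GL(2,\bQ)$ and $\bh\in\wH(\bA_f^p)$. The combination depends only on $gK^p$.

Now apply \eqref{eq:Up} with $t=t_0^{j!}$. The elements $(\gamma^p)^{-1}g$ stay in the compact set $M(\hat\bZ^p)g$, and the indices tend to $0$ in $\fn(\bQ_p)$. So the coefficient of $U_{t_0}^{j!}\cE_\sigma$ at $(\beta_0,g;\be)$ is a rational linear combination, independent of $\sigma$, of terms
\[
 c(\beta,\bh)(\sigma)\,\Phi(\beta)P(\beta,\be)\qquad(\beta\in\Omega).
\]
As $j\to\infty$ the denominators stay bounded, $\bh$ stays in a finite set, and $\beta^\parallel\to0$ uniformly.

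Replace $P$ by $P_0$ in this combination. By \eqref{eq:mono} we obtain a bounded sequence in $\bar\cR$. At each fixed $\sigma$ the error tends to $0$, because $\Omega$ is compact and the polynomial $P-P_0$ vanishes where $\beta^\parallel=0$. Any limit point of the sequence therefore has the required values. Uniqueness was shown in \S\ref{sec:setup}.
\end{proof}

\subsection{The $p$-adic $L$-function and its interpolation formula I}

\subsubsection{The modified Euler factors}\label{sec:Euler}
Let $(\kappa,x)$ be as in Theorem~\ref{thm:main}, and let $\varphi\otimes f$ lie in the $x$-eigenspace. There is a character $\lambda$ of $T(\bQ_p)\subset G(\bQ_p)$ such that $\int_{U(\bZ_p)}ut\,du$ acts on $\varphi\otimes f$ by $\lambda(t)$ for all $t\in T^+$. Divide $\lambda$ by the square root of the modulus character of $TU$. Let $\eta_1,\eta_2,\eta_1',\eta_2',\eta_3'$ be the restrictions of the quotient to
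\[
 \diag(a,1),\quad\diag(1,a),\quad\diag(a,1,1,a),\quad\diag(1,a,a,1),\quad\diag(a,a,1,1).
\]
Put
\[
 \theta_0=\kappa_p\eta_1\eta_3',\qquad\theta_1=\kappa_p\eta_1\eta_1',\qquad\theta_2=\kappa_p\eta_1\eta_2',\qquad\theta_3=\kappa_p\eta_2\eta_3',
\]
where $\kappa_p$ is the component of $\kappa$ at $p$. The form $\varphi\otimes f$ differs from its unitary twist by $|\nu|^{(l_1+l_2)/2}|\det|^{l/2}$. With $\Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s)$, the factors of Coates and Perrin-Riou in \cite[(3.3.2), (3.3.3)]{LiuII} are therefore
\begin{align}
 E_p(s_0+s)&=\prod_{j=0}^3\gamma(s,\theta_j,\psi_p)^{-1},\notag\\
 E_\infty(s_0)&=i^{-4s_0-\ell}\,\Gamma_\bC(j_0)\Gamma_\bC(j_1+1)\Gamma_\bC(j_2+1)\Gamma_\bC(j_2+n+2)\notag\\
 &\doteq(2\pi i)^{-j_0-d}\,\Gamma(j_0)\,j_1!\,j_2!\,(j_2+n+1)!.\label{eq:Einf}
\end{align}

\subsubsection{The modified periods}\label{sec:periods}
On polynomials of degree $n$ in $\bv$ we use the standard symmetric pairing $[\varrho,\varrho']=\frac1{n!}\varrho(\partial/\partial\bv)\varrho'$. Thus $\varphi_\beta=[a_\varphi(\beta,1;\cdot),\mathrm v_1^n]$. Put
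\[
 \varrho_\Lambda=(\mathrm v_1-\bar\alpha\mathrm v_2)^{m_1}(\mathrm v_1-\alpha\mathrm v_2)^{m_2},\qquad\varrho_\Lambda^\vee=(\alpha\mathrm v_1+\mathrm v_2)^{m_1}(\bar\alpha\mathrm v_1+\mathrm v_2)^{m_2}.
\]
So $\varrho_\Lambda$ is the eigenvector of the Bessel torus with leading term $\mathrm v_1^n$, and
\begin{equation}\label{eq:rho}
 n!\,[\varrho_\Lambda^\vee,\varrho_\Lambda]=m_1!\,m_2!\,(\alpha-\bar\alpha)^{m_1}(\bar\alpha-\alpha)^{m_2}.
\end{equation}
Write $t\to0$ when $t\in T^+$ and all positive roots of $t$ tend to $0$. Integrating modulo rational points and the center, define
\begin{align*}
 B^\dagger_{\bS,\Lambda}(\varphi)&=\lim_{t\to0}\lambda(t)^{-1}\int_{[R_\bS]}[\varphi(\rho t),\varrho_\Lambda]\,\Lambda_\bS^{-1}(\rho)\,d\rho,\\
 \bfP(\varphi',\varphi)&=\lim_{t\to0}\lambda(t)^{-1}\int_{[\GSp(4)]}[\varphi'(g),\varphi(gw_\infty w_pt)]\,\omega_2^{-1}(\nu_g)\,dg,\\
 \bfP(f',f)&=\lim_{t\to0}\lambda(t)^{-1}\int_{[\GL(2)]}f'(h)\,f\big(h\smat{-1}001_\infty w_pt\big)\,\omega_1^{-1}(\det h)\,dh.
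\end{align*}
Note that $f\big(h\smat{-1}001_\infty\big)=i^lf(hw_\infty)$. As the formula in Theorem~\ref{thm:main} presupposes, the members of an orthogonal basis have $\bfP(\varphi,\varphi)\ne0$ and $\bfP(f,f)\ne0$.

The expressions under the limits are eventually constant. Indeed, let $\cA$ be a linear functional with $\cA(ut\varphi)=\cA(t\varphi)$ for all $t\in T^+$ and all $u$ in an open subgroup $U'\subset U(\bQ_p)$. If $t'U(\bZ_p)t'^{-1}\subset U'$, then
\begin{equation}\label{eq:stable}
 \cA(t't\varphi)=\int_{U(\bZ_p)}\cA(t'ut\varphi)\,du=\lambda(t)\cA(t'\varphi)\qquad(t,t'\in T^+).
\end{equation}
This applies to every smooth functional. It applies to the Bessel period because a small $u$ is a product of small elements of $R_\bS$ and of $TU^-$.

Since conjugation by $t^{-1}$ contracts $U^-$, each fixed element of $U^-(\bQ_p)$ fixes $t\varphi$ as $t\to0$. Hence inserting $b\in TU^-(\bQ_p)$ in front of $t$ multiplies any of these limits by $\lambda(b)$.

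\begin{rmk}\label{rmk:norm}
(1) In \cite{LiuII} the periods of $\varphi$ are written without reference to a vector in the minimal $K$-type. For $l_1=l_2$ they are the ones above. If one uses only the component $\varphi(\,\cdot\,,\be)$ in both periods, the right side of Theorem~\ref{thm:main} acquires the factor $\frac{m_1!m_2!}{(n+1)!}(1-\bar\alpha/\alpha)^{m_1}(1-\alpha/\bar\alpha)^{m_2}$; see \S\ref{sec:end}.

(2) In \cite[(3.3.4)]{LiuII}, $\bfP(f,f)$ is printed with $w_\infty$, which divides it by $i^l$. With that definition the formula proved here has no factor $i^l$. The factor enters \cite{LiuII} through the period $(-2i)^{l+1}\bfP(f,f)$ of Hida's Rankin--Selberg $p$-adic $L$-function, where the Petersson product has the usual normalization adopted above. The two readings are not interchangeable, since $i^l$ is not an Iwasawa function of the weight.
\end{rmk}

\subsubsection{Projection to the Hida families}

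\begin{thm}\label{thm:I}
There is an element $\cL'$ of the module in Theorem~\ref{thm:main} such that, for $(\kappa,x)$ as there and $\sigma=(\kappa,\tau,\tau_1,\tau_2,1)$,
\[
 \cL'(\kappa,x)=\sum_{f\in\sS_{\GL(2),x}}\ \sum_{\varphi\in\sS_{\GSp(4),x}}\frac{\bfP(\cE^\circ_\sigma,\varphi\otimes f)}{\bfP(\varphi,\varphi)\bfP(f,f)}\,\varphi_{\beta_2}f_{\beta_1}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:Hida}, any $\mathsf T\in\bT_1\otimes\bT_2$ acts on $e_\ord\cE_\sigma$. Hecke operators act on Fourier coefficients by finite sums independent of $\sigma$. So by Theorem~\ref{thm:Eis} the $(\beta_2,\beta_1)$-th coefficient of $\mathsf Te_\ord\cE_\sigma$ is interpolated by a unique $\mu_\cE(\mathsf T)\in\bar\cR$. By uniqueness, $\mu_\cE$ is $\Lambda_1\otimes\Lambda_2$-linear. As $\bT_j$ is finite over $\Lambda_j$, its values lie in $\cR[1/p]$ once $F$ is large enough.

If there is no \'etale point, there is nothing to prove. Let $x=(x_1,x_2)$ be one, and let $\bI_{x_j}$ be the local ring of $\sC_j$ at $x_j$. A section of an \'etale morphism is an open immersion. Hence the natural surjection $\bT_j\otimes_{\Lambda_j}\bI_{x_j}\to\bI_{x_j}$ is cut out by an idempotent $\mathbf 1_{\sC_j}$. Its image in $\bT_j\otimes_{\Lambda_j}F_{\sC_j}$ does not depend on $x_j$, and its specialization at $x_j$ projects onto the $x_j$-eigenspace. Put
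\[
 \cL'=\mu_\cE(\mathbf 1_{\sC_1}\otimes\mathbf 1_{\sC_2})\big|_{\vartheta=1}.
\]
It has no pole at $x$, and $\cL'(\kappa,x)$ is the $(\beta_2,\beta_1)$-th coefficient of the $x$-component of $e_\ord\cE_\sigma$.

Expand this component in the orthogonal basis. It remains to see that $\bfP(\,\cdot\,,\varphi\otimes f)$ takes the same value on it as on $\cE_\sigma^\circ$. In the integrals defining $\bfP$, the adjoint of $g$ is $\nu_gg^{-1}$. This operation preserves spherical double cosets, and $\nu_tt^{-1}w=wt$ for $t\in T$. Also $wUw=U^-$. So $TU(\bQ_p)$ acts on the functional through $\lambda$, and the functional is a Hecke eigenvector with eigenvalues $x$. It transforms under $K^p$ by a character, which is trivial because $\bfP(\varphi,\varphi)\bfP(f,f)\ne0$. Thus it is unaffected by the averaging, by $e_\ord$ and by the projection.
\end{proof}

\section{Computation of the local zeta integrals}

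Until \S\ref{sec:end} we work at one place $v\in S$ and omit it from the notation for characters and for $\cW$. We put $d^\times y=dy/|y|$.

\subsection{The tame places and the kernel}

\begin{prop}\label{prop:tame}
For $v\in S\setminus\{p,\infty\}$ and $\cW$ fixed by $K'$, we have $Z_v(\dsec_v,\cW)\doteq\cW(1)$.
\end{prop}

\begin{proof}
In the coordinates $\rho=\bd(y)^{-1}\rho'$, $\rho'\in ZN_0$, the measure in \eqref{eq:tame} is $|y|^{-3}d^\times y\,d\rho'$. Unfolding and using \eqref{eq:stab}, we get
\[
 Z_v(\dsec_v,\cW)\doteq\int_{H(\bQ_v)}\Psi(\bh)\int\cW(\bd(y)\bh)\,\kappa_{s-2}(y)\,d^\times y\,d\bh.
\]
Since $\cW(\bd(y)\bn_a)=\psi(ay)\cW(\bd(y))$, the integral against $\Psi$ restricts $y$ to $V$. There the integrand is $\cW(1)$.
\end{proof}

For $A\in\GL(2)$ and $u\in\GL(1)$ put
\[
 \bfm(A,u)=\big(\diag(A,\nu\tp{A^{-1}}),\diag(\nu,1)\big)\in H,\qquad\nu=u^{-1}\det A.
\]
The matrix $\Sigma\cdot\bfm(A,u)$ has coordinates $(A,u)$. So every $X\in\Her_3$ with $u\det A\ne0$ can be written uniquely as
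\[
 X=\Sigma\cdot m+Y,\qquad m=\bfm(A,u),\quad Y\in\fn.
\]
Define the kernel
\begin{equation}\label{eq:kernel}
 \cD_\cW(X)=\omega(u)\int_{\bQ_v^\times}\psi(y)\,\cW\big(\bd(y)\,m\,\bar\bn(Y)\big)\,\kappa_{s-2}(yu\det A)\,d^\times y.
\end{equation}

\begin{prop}\label{prop:kernel}
For any section $\dsec$, with $\phi(X)=\dsec(w\bn(X))$, and for $\re s\gg0$,
\[
 Z_v(\dsec,w\cW)\doteq\omega(-1)\int_{\Her_3}\phi(X)\,\cD_\cW(X)\,dX.
\]
\end{prop}

\begin{proof}
We have $Z_v(\dsec,w\cW)=\omega(-1)Z_v(w\dsec,\cW)$ and $(w\dsec)(\bar\bn(X))=\phi(X)$. Up to a null set, $ZN_0\backslash H$ is parametrized by
\[
 \bh=\bn_y\bd(y)\,m\,\bar\bn(Y)=\bd(y)\,\bn_1\,m\,\bar\bn(Y).
\]
The modulus of $\bd(y)m$ on $\fn$ is $|y^4u^2\det A|$, so the invariant measure is $|yu\det A|^{-3}d^\times y\,dA\,du\,dY$. Moreover $\gamma_0\bh=(\gamma_0\bd(y)\gamma_0^{-1})\,m\,\bar\bn(X)$. Now insert \eqref{eq:stab}, $\mu_s(m)=\omega(\det A)\kappa_{s+1}(u\det A)$ and $\nu_\bh=yu^{-1}\det A$.
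\end{proof}

\subsection{The archimedean integral}
The polynomials with $\varrho(\imath(z)\bv)=z^{m_1}\bar z^{m_2}\varrho(\bv)$ are the multiples of $\varrho^\vee_\Lambda$. So by \eqref{eq:hol} the archimedean factor of $\cW$ for $\varphi(\,\cdot\,,\be)\otimes f$ can be taken to be
\begin{equation}\label{eq:Winf}
 \cW_\infty(\bh)=(\det J_1)^{l_2}J_2^l\,\varrho_\Lambda^\vee(J_1\be)\,e^{2\pi i\Tr\Sigma\bh(i)}
\end{equation}
for $\nu_\bh>0$, and $0$ for $\nu_\bh<0$. We take $\bv=\be$ in $\dsec_\infty$.

\begin{prop}\label{prop:inf}
The function $Z_\infty(\dsec_\infty,w\cW_\infty)$ extends holomorphically to $\re s>0$ and continuously to $\re s\ge0$. At $s=0$,
\[
 Z_\infty(\dsec_\infty,w\cW_\infty)\doteq2^{-\ell}E_\infty(s_0)\,\frac{[\varrho_\Lambda^\vee,\varrho_\Lambda]}{n+1}.
\]
\end{prop}

\begin{proof}
\emph{The kernel.} Put $R=(Y-i)^{-1}=\diag(R_1,R_2)$ and $q=1+\Tr((\Sigma\cdot m)R)$. Since $\Sigma\cdot m$ has rank one,
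\[
 \det(X-i)=q/\det R,\qquad(X-i)^{-1}=R-q^{-1}R\,(\Sigma\cdot m)\,R.
\]
Extend the coordinates $(A,u)$ linearly to $\Her_3\otimes\bC=M_3(\bC)$. As $R\in\fn\otimes\bC$, the coordinates of $(X-i)^{-1}$ are
\begin{equation}\label{eq:Cayley}
 \tilde A=-q^{-1}R_2\,AR_1,\qquad\tilde u=-q^{-1}u\det R_1.
\end{equation}
For $\bh=\bd(y)m\bar\bn(Y)$ we have $J=-iy\diag(AR_1,\nu R_2)$ and $\Tr\Sigma\bh(i)=y(q-1)$. So \eqref{eq:kernel} is a gamma integral over the half line $y\nu>0$, on which $yu\det A>0$. At $s=0$, for either sign of $\nu$, it equals
\[
 \cD(X)=(-i)^\ell\,\Gamma(j_0)(-2\pi iq)^{-j_0}\,u^{j_1}(\det A)^{j_2}(\det R_1)^{l_2}R_2^l\,\varrho_\Lambda^\vee(AR_1\be).
\]
Let $P^\vee(X)=u^{j_1}(\det A)^{j_2}\varrho_\Lambda^\vee(A\be)$, a homogeneous polynomial of degree $d$ on $\Her_3/\fn$. By \eqref{eq:Cayley} and \eqref{eq:exp},
\begin{equation}\label{eq:rational}
 \cD(X)=(-i)^\ell\,\Gamma(j_0)(2\pi i)^{-j_0}\det(i-X)^{r-3}\,P^\vee\big((X-i)^{-1}\big).
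\end{equation}

\emph{Convergence.} For general $s$ the kernel has the extra factor $\frac{\Gamma(j_0+s)}{\Gamma(j_0)}|u\det A|^s(\mp2\pi iq)^{-s}$. We have $|u\det A/q|=|\tilde u\det\tilde A|\,|\det(X-i)|^2$, and $(X\pm i)^{-1}$ is bounded. Hence $\phi_\infty\cD_\cW=O(|\det(X+i)|^{-6})$, locally uniformly for $\re s\ge0$. This bound is integrable, which proves the first assertion. From now on $s=0$.

\emph{The Cauchy--Szeg\H{o} formula.} Let $F$ be $\det(X-i)^{r-3}$ times a polynomial in $(X-i)^{-1}$. We claim that
\[
 \int\phi^{(r)}(X)F(X)\,dX=\big(\det(-\partial/2\pi i)^{r^+}F\big)(-i).
\]
For $r\le0$ this is \eqref{eq:Szego} for the function $\det(X-i)^{-r}F$. For $r>0$, apply \eqref{eq:Szego} to $\det(1+i\varepsilon X)^{-r}F$, differentiate in $Z$, and let $\varepsilon\to0^+$. Dominated convergence applies because $|\det(1+i\varepsilon X)|\ge1$.

The class of such $F$ is stable under differentiation. Integrating by parts, we obtain
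\[
 \int\phi_\infty(X)\cD(X)\,dX=\big(P(-\partial/2\pi i,\be)\,\cD\big)(-i).
\]

\emph{The Taylor coefficient.} At $X=-i+X'$ we have $(X-i)^{-1}=\frac i2+\frac14X'+O(X'^2)$, and the scalar matrix $\frac i2$ lies in $\fn\otimes\bC$. So the Taylor series of $\det(i-X)^{r-3}P^\vee((X-i)^{-1})$ begins in degree $d$, with $(2i)^{3(r-3)}4^{-d}P^\vee(X')$. Only this term contributes, since $P$ is homogeneous of degree $d$. As $P^\vee$ is invariant under translation by $\fn$, we may replace $P$ by $P_0$.

Euler's identity in the first column of $A$ gives
\[
 \det(\partial/\partial A)\big((\det A)^j\varrho_\Lambda^\vee(A\be)\big)=j(j+n+1)(\det A)^{j-1}\varrho_\Lambda^\vee(A\be).
\]
Also $\varrho_\Lambda^\vee(A\be)=(X_{31}/\sfc)^{m_1}(X_{13}/\sfc)^{m_2}$, while $\zeta(\partial)=\delta\,\partial/\partial X_{31}$ and $\bar\zeta(\partial)=-\delta\,\partial/\partial X_{13}$. With \eqref{eq:rho} this yields
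\[
 P_0(\partial,\be)P^\vee=j_1!\,j_2!\,(j_2+n+1)!\,\frac{[\varrho_\Lambda^\vee,\varrho_\Lambda]}{n+1}.
\]
Comparing with \eqref{eq:rational} and \eqref{eq:Einf}, we get
\[
 \int\phi_\infty\cD\,dX\doteq(-i)^\ell(2i)^{3(r-3)}(-4)^{-d}\,E_\infty(s_0)\,\frac{[\varrho_\Lambda^\vee,\varrho_\Lambda]}{n+1}.
\]
Since $r-3=2k+\ell-4$ and $d=3k+2\ell-6$, the constant in front is $(-1)^\ell2^{-\ell}$. Its sign cancels $\omega(-1)=(-1)^\ell$ in Proposition~\ref{prop:kernel}.
\end{proof}

\subsection{The integral at $p$}
Let $\cW$ be the factor at $p$ attached to $\varphi\otimes f$, and put $\cW^\dagger=\lim_{t\to0}\lambda(t)^{-1}\cW(t)$.

\begin{prop}\label{prop:p}
For $\re s\gg0$, we have $\lim_{t\to0}\lambda(t)^{-1}Z_p(\dsec_p,wt\cW)\doteq E_p(s_0+s)\,\cW^\dagger$.
\end{prop}

\begin{proof}
We absorb $|\cdot|^s$ into the $\theta_j$, and put $\fg(\theta)=\theta(-1)\gamma(0,\theta,\psi)^{-1}$. Suppose that $|\theta(p)|<1$. Tate's local functional equation gives $\fg(\theta)=\int_{\mathfrak a}\psi(y)\theta(y)\,d^\times y$ for every large fractional ideal $\mathfrak a$, and
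\begin{equation}\label{eq:Tate}
 \int\Big(\int\Phi_1(a)\psi(ay)\,da\Big)\theta(y)\,d^\times y=\fg(\theta)\int\Phi_1(a)\theta^{-1}(a)\,da\qquad\big(\Phi_1\in C_c^\infty(\bQ_p^\times)\big).
\end{equation}

\emph{The limit kernel.} By \eqref{eq:stable} and Proposition~\ref{prop:kernel}, the limit $\cD=\lim\lambda(t)^{-1}\cD_{t\cW}$ exists as a distribution on $\Her_3$. Let $Y'\in\fn$ and $m'=\bfm(b,c)$ with $b\in\sfB$. From \eqref{eq:kernel},
\[
 \cD_\cW(X+Y')=\cD_{\bar\bn(Y')\cW}(X),\qquad\cD_\cW(X\cdot m')=\omega(c)\kappa_{s-2}(c\det b)\,\cD_{m'\cW}(X).
\]
Both $\bar\bn(Y')$ and $m'$ lie in $TU^-$, and $\lambda(m')=\eta_1\eta_1'(b_1)\,\eta_1\eta_2'(b_2)\,\omega^{-1}\eta_2\eta_3'(c)\,|b_1c|$. So $\cD$ descends to a distribution in $(A,u)$, and
\begin{equation}\label{eq:equiv}
 \cD(Ab,uc)=\theta_1(b_1)\theta_2(b_2)\theta_3(c)\,|b_1b_2^2c|^{-1}\,\cD(A,u).
\end{equation}

Consider the open set $O=\imath(\cK_p^\times)\sfB\times\bQ_p^\times$. For $X$ in a compact set above $O$, the factor $\bar\bn(Y)$ in \eqref{eq:kernel} fixes $t\cW$ once $t$ is small. Let $\mathfrak a$ be the set of $y$ for which $y\,\Sigma^\parallel\cdot mt$ is integral; it grows to $\bQ_p$ as $t\to0$. The eigenvector property for $\bd(y)$, $y\in\bZ_p$, shows that
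\[
 \cW(\bd(y)mt)=\mathbf 1_{\mathfrak a}(y)\,\eta_1\eta_3'(y)|y|^2\,\cW(mt).
\]
Hence on $O$ the distribution $\cD$ is the function determined by \eqref{eq:equiv} and
\[
 \cD(\imath(z),1)=\fg(\theta_0)\,\Lambda(z)\,\eta_1\kappa_{s-3/2}(z\bar z)\,\cW^\dagger.
\]
For a Schwartz function $\phi(A,u)$ and $g\in\GL(2,\bQ_p)$, put
\[
 F_\phi(g)=\int\phi\big(g\smat{b_1}0y{b_2},u\big)\,\theta_1(b_1)\theta_2(b_2)\theta_3(u)\,dy\,d^\times b_1\,d^\times b_2\,d^\times u.
\]
For $A=\imath(z)\smat{b_1}0y{b_2}$ we have $dA\doteq|z\bar z|^2|b_2|\,dy\,db_1\,db_2\,dz$. So for $\phi$ supported in $O$,
\begin{equation}\label{eq:DF}
 \cD(\phi)\doteq\fg(\theta_0)\,\cW^\dagger\int_{\cK_p^\times/\bQ_p^\times}\Lambda(z)\,\eta_1\kappa_{s+1/2}(z\bar z)\,F_\phi(\imath(z))\,dz.
\end{equation}

\emph{The boundary does not contribute.} We claim that \eqref{eq:DF} holds whenever $F_\phi$ is supported in $\imath(\cK_p^\times)\sfB$. The functionals $\cD$ and $\phi\mapsto F_\phi(g)$ transform by the same character of $\sfB\times\bQ_p^\times$, so they factor through the corresponding twisted coinvariants.

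The set $u\det A=0$ has three stable strata. The stratum $u=0$ is fixed pointwise by $c$. The stratum where $u\ne0$ and the second column of $A$ vanishes is fixed pointwise by $b_2$. On the rest, the unipotent radical of $\sfB$ acts freely, with a slice (first column zero) that is fixed pointwise by $b_1$. Since each $\theta_j$ contains $|\cdot|^s$, the test functions on these strata have no twisted coinvariants for $\re s\gg0$.

So every $\phi$ is equivalent to a function supported in $\GL(2,\bQ_p)\times\bQ_p^\times$. On such functions, $\phi\mapsto F_\phi$ identifies the coinvariants with an induced representation. Thus $\cD(\phi)$ depends only on $F_\phi$. If $F_\phi$ is supported in $\imath(\cK_p^\times)\sfB$, it also comes from a function supported in $O$, and the claim follows.

\emph{The Tate integrals.} Let $\phi$ be the integral of $\phi_p$ along $\fn$. Up to a constant, it is the Fourier transform of the restriction $\Phi(A',u')$ of $\Phi$ to $\beta^\parallel=0$. The integral over $y$ in $F_\phi(g)$ forces $A'g$ to be lower triangular. Applying \eqref{eq:Tate} three times, we find
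\[
 F_\phi(g)\doteq\frac{\fg(\theta_1)\fg(\theta_2)\fg(\theta_3)}{|\det g|^2}\int\Phi\big(\smat{b_1}0y{b_2}g^{-1},u'\big)\,\theta_1^{-1}(b_1)\theta_2^{-1}(b_2)\theta_3^{-1}(u')\,dy\,db_1\,db_2\,du'.
\]
This is supported in $\imath(\cO_{\cK,p}^\times)\sfB$. Let $g=\imath(z)$ with $z\in\cO_{\cK,p}^\times$. The integrand is then supported on $\sfB(\bZ_p)\times\bZ_p^\times$, where $\zeta=b_1/z$. On units, $\theta_1,\theta_2,\theta_3$ equal $\chi\xi\xi_1$, $\chi\xi\xi_2$, $\chi\xi_1\xi_2$. So the integrand is the constant $\Lambda^{-1}(z)(\chi\xi)^{-1}(z\bar z)$, which cancels the character in \eqref{eq:DF}. Therefore
\[
 \cD(\phi)\doteq\cW^\dagger\prod_{j=0}^3\fg(\theta_j).
\]
Finally $\prod_j\theta_j(-1)=\omega(-1)$, which cancels the sign in Proposition~\ref{prop:kernel}.
\end{proof}

\subsection{The $p$-adic $L$-function and its interpolation formula II}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
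If $\sfc\notin\bZ_p$, then every $f_\sfc$ vanishes and the zero function has the required values. So assume $\sfc\in\bZ_p$. We show that
\begin{equation}\label{eq:final}
 \bfP(\cE_\sigma^\circ,\varphi\otimes f)\doteq2^{-\ell}i^l\,f_\sfc\,B^\dagger_{\bS,\Lambda}(\varphi)\,E_\infty(s_0)E_p(s_0)L^S(s_0,\Pi_x\times\pi_x\times\chi).
\end{equation}
Both sides are linear on the $x$-eigenspace, so we may take $\varphi$ and $f$ factorizable.

Pair $\cE_\sigma^\circ(g,\bv)$ with $(\varphi\otimes f)(gw_\infty w_pt,\bv')$ as in the definition of $\bfP$, but without contracting $\bv$ and $\bv'$. By invariance under $\mathrm U(2)$, the result is a multiple of $(\tp\bv\,\bv')^n$. Its contraction by $[\ ,\ ]$ is therefore $n+1$ times its value at $\bv=\bv'=\be$. Unfold the definition of $\cE_\sigma^\circ$. Up to a fixed positive constant, the left side of \eqref{eq:final} becomes $i^l(n+1)\lambda(t)^{-1}$ times the value at $s=0$ of the global integral in Theorem~\ref{thm:Fu}, taken for the $\be$-components of $\dsec$ and of $w_\infty w_pt(\varphi\otimes f)$. By \eqref{eq:stable} one small $t$ serves for all $s$, since the level of $\dsec_p$ does not depend on $s$.

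Write $\cW=\cW_\infty\cW_{\mathrm{fin}}$, with $\cW_\infty$ as in \eqref{eq:Winf}. Since $\sfc\in\bZ_p$, the $\sfc$-th coefficient of $tf$ is $\lambda(t)f_\sfc$. The definition of $B^\dagger_{\bS,\Lambda}$ then gives
\[
 [\varrho_\Lambda^\vee,\varrho_\Lambda]\,\lambda(t)^{-1}\cW_{\mathrm{fin}}(t)\doteq B^\dagger_{\bS,\Lambda}(\varphi)\,f_\sfc.
\]
Apply Theorem~\ref{thm:Fu} and Propositions~\ref{prop:tame} and~\ref{prop:p} for $\re s\gg0$. Continue the resulting identity to $\re s>0$, and let $s\to0$ using Proposition~\ref{prop:inf}. This gives \eqref{eq:final}.

The constant $C$ implicit in \eqref{eq:final} is independent of $(\kappa,x)$. We may assume that it lies in $F$; alternatively, rescaling the Haar measure on $[R_\bS]$ makes it $1$. By Theorem~\ref{thm:I}, the element $\cL^S_{\sC_1,\sC_2,\beta_1,\beta_2}=C^{-1}\cL'$ has the stated interpolation property.
\end{proof}

\end{document}
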